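\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\Cont}{{\mathscr C}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\kk}{\mathfrak k}
\newcommand{\Int}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The parametric equivariant Oka principle]{A short proof of the parametric equivariant Oka principle}
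\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kutzschebauch, L\'arusson, and Schwarz have proved a parametric Oka principle, with interpolation and approximation, for equivariant maps from a reduced Stein $G$-space to a $G$-elliptic manifold, where $G$ is a reductive complex Lie group.  We give a short proof that assumes no earlier Oka principle.  A continuous map is first deformed so that it depends holomorphically on the original variable and on finitely many real invariants.  The real variables are then removed by repeatedly gluing the map to a translate of itself.  Only two maps are glued at a time, and the gluing involves neither parameters nor interpolation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
An Oka principle asserts that a holomorphic problem on a Stein space can be solved as soon as it has a continuous solution.  Grauert proved such a principle for bundles of complex Lie groups \cite{Grauert1958}, and Gromov extended it to maps into elliptic manifolds \cite{Gromov1989}.  The resulting theory is the subject of the book \cite{Forstneric2017}.  Reductive group actions were brought in by Heinzner and Kutzschebauch \cite{HK1995}.  Kutzschebauch, L\'arusson, and Schwarz went on to treat bundles of homogeneous spaces \cite{KLS2018}, introduced equivariant ellipticity \cite{KLS2021}, and recently obtained the following result \cite[Theorem 1.1]{KLS2025}.  The aim of this paper is to give a simpler proof of it.

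\begin{theorem}   \label{t:main}
Suppose that $G$ is a reductive complex Lie group with maximal compact subgroup $K$, that $X$ is a reduced Stein $G$-space, and that $Y$ is a $G$-elliptic manifold.  Give the set $\O^G(X,Y)$ of holomorphic $G$-maps and the set $\Cont^K(X,Y)$ of continuous $K$-maps the compact-open topology.  Fix a $G$-invariant subvariety $X'\subset X$ and a holomorphic $G$-map $h:X'\to Y$.

{\rm (a)}  $\O^G(X,Y)\hookrightarrow\Cont^K(X,Y)$ is a weak homotopy equivalence.

{\rm (b)}  So is the inclusion between the subspaces defined by the condition $f\vert_{X'}=h$.

{\rm (c)}  If $h$ has an extension in $\Cont^K(X,Y)$, then it has one in $\O^G(X,Y)$.

{\rm (d)}  If $f\in\Cont^K(X,Y)$ is holomorphic on $X'$ and near a $K$-invariant $\O(X)$-convex compact set $L$, then $f$ is a uniform limit on $L$ of maps in $\O^G(X,Y)$ that agree with $f$ on $X'$.
\end{theorem}

We derive all four parts from one statement, in which only $K$ needs to act on $X$.

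\begin{theorem}   \label{t:parametric}
With $G$, $K$, and $Y$ as above, let $X$ be a reduced Stein $K$-space, $X'$ a $K$-invariant subvariety, and $L$ a $K$-invariant $\O(X)$-convex compact set.  Let $P_0\subset P$ be compact subsets of $\R^n$ and put $Z=(P_0\times X)\cup(P\times X')$.  Let $f:P\times X\to Y$ be a continuous $K$-map such that
\begin{enumerate}
\item[(i)]  all the maps $f(p,\cdot)$ are holomorphic on $X'$ and on a common neighbourhood of $L$,
\item[(ii)]  $f(p,\cdot)$ is holomorphic on $X$ for $p\in P_0$.
\end{enumerate}
Then there is a homotopy of continuous $K$-maps $f_t$ with $f_0=f$, constant on $Z$ and as close to $f$ as we wish on $P\times L$, such that $f_1(p,\cdot)$ is holomorphic on $X$ for all $p\in P$.
\end{theorem}

Holomorphic $K$-maps between $G$-spaces are $G$-maps (Lemma \ref{l:identity}).  So parts (c) and (d) of Theorem \ref{t:main} follow by taking $P$ to be a point and $P_0$ to be empty.  Parts (a) and (b) follow by taking $P$ to be a closed ball of any dimension, $P_0$ to be its boundary, and $L$ to be empty.

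The proof in \cite{KLS2025} verifies the hypotheses of Studer's abstract homotopy theorem \cite{Studer2020} for two sheaves on the categorical quotient of $X$.  It requires approximation and gluing for families of maps, then the same with interpolation, and a separate argument for (d).  It draws on the slice theorem, on Heinzner's embedding and complexification theorems, and on the equivariant Oka theory of \cite{HK1995, KLS2018}.  We need none of this, nor the Oka principles of Grauert and Gromov.  The results that we do quote are collected in Section \ref{sec:quoted}.

The idea is easiest to see when $G$ is trivial and $f$ is defined on a polynomially convex compact set $B\subset\C^n$.  After real-analytic approximation, $f(z)=F(\pi(z),z)$, where $\pi(z)=(\Re z,\Im z)$ and $F$ is holomorphic near
\[ \{(q,z)\in\R^{2n}\times B : q-\pi(z)\in S\} \]
for a small box $S$ around the origin.  If $S+v$ is an adjacent box, then $F(q-v,z)$ is holomorphic over $S+v$, and over the common face it is joined to $F$ by the maps $F(q-tv,z)$, $0\leq t\leq 1$.  This is what Gromov's gluing lemma asks for, so the box can be doubled at the cost of a small error.  After finitely many doublings we can move $q$ from $\pi(z)$ to $0$, which deforms $f$ to a holomorphic map.

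In the presence of a group, $\pi$ is made from invariant polynomials.  It separates $K$-orbits only on the Kempf-Ness set, so we construct $F$ there and spread it out by a gradient flow.  Gluing and doubling are treated in Section \ref{sec:gluing}, and the substitute for real-analytic approximation in Section \ref{sec:admissible}.  They are combined in Section \ref{sec:blocks}.  Up to that point a subvariety is just a set on which we approximate.  Exact interpolation is recovered in Section \ref{sec:interpolation} by solving one linear problem.

\begin{remark}   \label{r:credit}
(a)  Lemma \ref{l:runge} and Proposition \ref{p:gluing} are Gromov's homotopy Runge theorem and gluing lemma \cite{Gromov1989}, worked out by Forstneri\v c and Prezelj \cite{FP2000} and made equivariant in \cite{KLS2021, KLS2025}.  We prove the basic cases that we need by the known methods.  A connectedness argument like Kusakabe's in \cite{Kusakabe2021} replaces composed sprays.

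(b)  Treating parameters as real points of a complex vector space is a device of Forstneri\v c \cite{Forstneric2009}.  Lemmas \ref{l:criterion} and \ref{l:subvariety} follow \cite[Section 3]{Forstneric2005}, and Lemma \ref{l:slices} is a variant of results of Forstneri\v c and Wold \cite{FW2010}; see also \cite{Poletsky2013}.

(c)  The gradient flow is that of Neeman \cite{Neeman1985, Schwarz1989}.  Its role in Oka theory goes back to \cite{HK1995}.  The constructions in Section \ref{sec:averaging} are standard; compare \cite{Heinzner1988} and \cite[Section 2]{KLS2025}.

(d)  Viewing a continuous map as a family of local solutions is a theme of \cite[Section 2.2]{Gromov1986}, and gluing over boxes goes back to Cartan \cite{Cartan1958}.  What is new, to our knowledge, is the doubling argument (Proposition \ref{p:doubling}) and its use in Theorem \ref{t:blocks}.
\end{remark}

\section{Background and preparation}
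\label{sec:background}

\subsection{Conventions}
Complex spaces are reduced and second countable, and subvarieties are closed.  The group $K$ acts continuously by biholomorphisms, and $G$ acts holomorphically.  Both act trivially on the parameter spaces $\R^n\subset\C^n$ and on $I=[0,1]$.  \emph{Invariant} means $K$-invariant.  From now on, $K$-maps are continuous and homotopies consist of $K$-maps.  A \emph{module} is a finite-dimensional unitary representation $V$ of $K$, with the action extended to $G$.  We write $V(r)$ and $V[r]$ for the open and closed balls of radius $r$ about $0$.

Throughout, $Y$ is \emph{$G$-elliptic}.  This means that we have a holomorphic $G$-vector bundle $E\to Y$ and a holomorphic $G$-map $s:E\to Y$ such that each $s\vert_{E_y}$ takes $0$ to $y$ and is a submersion at $0$.  We fix an invariant Hermitian metric on $E$ and an invariant complete Riemannian metric on $Y$, with distance $d$.  A $K$-map from a compact space to $Y$ is joined to any sufficiently close $K$-map by the \emph{geodesic homotopy}, which follows shortest geodesics.

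\begin{lemma}   \label{l:identity}
Let $U$ be an invariant open set in a complex $G$-space and $f:U\to Y$ a holomorphic $K$-map.  For each $z$, the map $g\mapsto g^{-1}f(gz)$ is locally constant on $\{g\in G:gz\in U\}$.  If $U$ is $G$-invariant, then $f$ is a $G$-map.
\end{lemma}

\begin{proof}
The map is holomorphic and is constant on the cosets $Kg$, whose tangent spaces span those of $G$ over $\C$.  For the last claim, note that $K$ meets every component of $G$.
\end{proof}

\subsection{Results used without proof}   \label{sec:quoted}
We use Cartan's Theorems A and B, the Oka-Weil theorem for sections of vector bundles, and the fact that a manifold with a smooth strictly plurisubharmonic exhaustion is Stein.  We use the Peter-Weyl theorem in the form that $K$-finite vectors are dense in any continuous representation of $K$ on a Fr\'echet space.  We also need the following four standard theorems, none of which involves ellipticity.

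\begin{theorem}[Cartan-Oka-Weil {\cite[Theorem 2.8.4]{Forstneric2017}}]   \label{t:COW}
Let $X$, $X'$, $L$, $P$, $P_0$, $Z$ be as in Theorem \ref{t:parametric}, with no group acting.  A continuous function $f:P\times X\to\C$ satisfying {\rm (i)} and {\rm (ii)} is a uniform limit on $P\times L$ of continuous functions on $P\times X$ that equal $f$ on $Z$ and are holomorphic on every $\{p\}\times X$.
\end{theorem}

\begin{theorem}[Siu \cite{Siu1976}, in the form {\cite[Theorem 2.1]{Forstneric2005}}]   \label{t:Siu}
Let $S$ be a Stein subvariety of a complex manifold.  Let $C$ be a compact set, possibly empty, that is $\O(\Omega)$-convex in some Stein open set $\Omega\supset C$, and suppose that $C\cap S$ is $\O(S)$-convex.  Then $C\cup S$ has a Stein neighbourhood.
\end{theorem}

\begin{theorem}[Henkin, Grauert-Lieb; see \cite{Kerzman1971}]   \label{t:dbar}
On a strongly pseudoconvex open set $\Omega\Subset\C^n$ with smooth boundary, there is a linear operator $T$, bounded in the supremum norms, that takes each bounded smooth $\bar\partial$-closed $(0,1)$-form $\omega$ to a smooth function with $\bar\partial T\omega=\omega$.
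\end{theorem}

Let $\kk$ be the Lie algebra of $K$.  The \emph{Kempf-Ness set} of a module $V$ is
\[ R=\{z\in V:\langle\xi z,z\rangle=0 \text{ for all }\xi\in i\kk\}. \]

\begin{theorem}[Kempf-Ness \cite{KN1979}; see also \cite{Schwarz1989}]   \label{t:KN}
If $z\in R$, then the orbit $Gz$ is closed, its points of least norm are those of $Kz$, and the stabiliser of $z$ is $G_z=K_z\exp(i\kk_z)$.
\end{theorem}

By Hilbert's theorem, finitely many $G$-invariant polynomials separate the closed $G$-orbits in $V$.  By Theorem \ref{t:KN}, they separate the $K$-orbits in $R$.

\subsection{Averaging and equivariant embeddings}   \label{sec:averaging}
Averaging over $K$ makes a holomorphic section of a $K$-vector bundle equivariant.  Hence the Oka-Weil theorem holds for equivariant sections on invariant sets.

\begin{lemma}   \label{l:basic}
{\rm (a)}  If an invariant subset of a complex $K$-manifold has a Stein neighbourhood, then it has an invariant one.

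{\rm (b)}  Let $\calE$ be a holomorphic $K$-vector bundle on a Stein $K$-manifold $\Omega$.  Every invariant holomorphic subbundle of $\calE$ has an invariant holomorphic complement.

{\rm (c)}  For such $\calE$ and compact $C\subset\Omega$, there are a module $W$ and an equivariant holomorphic bundle map $\Omega\times W\to\calE$ that is surjective over $C$.
\end{lemma}

\begin{proof}
(a)  If $U$ is a Stein neighbourhood, then $U'=\bigcap_{k\in K}kU$ is open because $K$ is compact.  The $\O(U')$-hull of a compact set lies in the intersection of its $\O(kU)$-hulls, which is a compact subset of $U'$.  So $U'$ is Stein.

(b)  Theorem B gives a holomorphic projection onto the subbundle.  Take the kernel of its average.

(c)  By Theorem A and the Peter-Weyl theorem, some finite-dimensional invariant space $W$ of sections generates $\calE$ over $C$.  Take the evaluation map.
\end{proof}

\begin{lemma}   \label{l:embedding}
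Let $L$ be an invariant $\O(X)$-convex compact set in a Stein $K$-space $X$.

{\rm (a)}  Given a compact set $C\subset X\setminus L$ and $c>0$, there is a holomorphic $K$-map $e$ from $X$ to a module with $|e|<\frac12$ on $L$ and $|e|>c$ on $C$.

{\rm (b)}  Given an open set $U\supset L$ and a compact set $L'$, there are a holomorphic $K$-map $e$ from $X$ to a module $V$ and an invariant open set $X_0\supset L'$, such that $e$ embeds $X_0$ as a subvariety of a ball $V(c)$, $c>1$, and $L\subset\{x\in X_0:|e(x)|\leq1\}\subset U$.
\end{lemma}

\begin{proof}
A $K$-finite function $u\in\O(X)$ defines a holomorphic $K$-map $\hat u$ from $X$ to a finite-dimensional submodule of $L^2(K)$ by $\hat u(x)(k)=u(k^{-1}x)$.

(a)  For $x\in C$, choose a $K$-finite $u$ with $|u|<1$ on $L$ and $|u(x)|>1$.  As $j\to\infty$, $|\widehat{u^j}|$ tends to $0$ uniformly on $L$ and to $\infty$ uniformly near $x$.  Take the direct sum of finitely many of these maps with $j$ large.

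(b)  Enlarge $L'$ so that it is invariant, $\O(X)$-convex, and contains $L$.  Let $N\Subset X$ be an invariant open neighbourhood of $L'$.  Being dense, the $K$-finite functions separate points and Zariski tangent vectors, so a direct sum $e_0$ of finitely many maps $\hat u$ is an injective immersion on $N$.  Scale it so that $|e_0|<\frac12$ on $L$.  By (a), choose $e_1$ with $|e_1|<\frac12$ on $L$ and $|e_1|>1$ on $\overline N\setminus U$.  Take $c>1$ with $|(e_0,e_1)|<c-1$ on $L'$, and choose $e_2$ with $|e_2|<\frac12$ on $L'$ and $|e_2|>c$ on $\partial N$.  Put $e=(e_0,e_1,e_2)$ and $X_0=\{x\in N:|e(x)|<c\}$.  Then $e:X_0\to V(c)$ is a proper injective immersion with the stated properties.
\end{proof}

\subsection{Blocks}
A \emph{block} is an invariant polynomially convex compact subset of a module.  Products and intersections of blocks are blocks.  So is the part of a block defined by an inequality $\Re u\leq a$, where $u$ is an invariant polynomial.

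Every open neighbourhood $U$ of a block $B\subset V$ contains a block $\overline\Omega$, where $\Omega\supset B$ is an invariant strongly pseudoconvex open set with smooth boundary; in particular, $\Omega$ is Stein.  Indeed, choose $r$ with $B\subset V(r/2)$, apply Lemma \ref{l:embedding}(a) to $B$ with $C=V[r]\setminus U$ and $c=1$, and let $\Omega=\{|z/r|^2+|e(z)|^2<a\}$ for a regular value $a\in(\frac12,1)$.

A $K$-map is \emph{holomorphic near} $B$ if it is given by a holomorphic $K$-map on an invariant neighbourhood of $B$ in $V$.  For blocks $A\subset B$, we call a $K$-map $A\to Y$ \emph{$B$-approximable} if it is a uniform limit on $A$ of $K$-maps holomorphic near $B$.

\subsection{Inverting sprays}

\begin{lemma}   \label{l:lifting}
Let $\calE$ be a holomorphic $K$-vector bundle on a Stein $K$-manifold $\Omega$, and $\sigma:\calE\to Y$ a holomorphic $K$-map whose restriction to each fibre is a submersion at $0$.  There is a holomorphic $K$-map $\ell$ into $\calE$, defined on a neighbourhood of $\{(x,\sigma(0_x)):x\in\Omega\}$ in $\Omega\times Y$, such that
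\[ \ell(x,y)\in\calE_x, \qquad \sigma(\ell(x,y))=y, \qquad \ell(x,\sigma(0_x))=0_x. \]
\end{lemma}

\begin{proof}
Let $\calE'$ be an invariant complement to the kernel of the fibre derivative of $\sigma$ along the zero section.  By the inverse function theorem, the map $\calE'\to\Omega\times Y$ that takes $v\in\calE'_x$ to $(x,\sigma(v))$ is an open embedding on an invariant neighbourhood of the zero section.  Let $\ell$ be its inverse.
\end{proof}

\begin{corollary}   \label{c:lifting}
Let $A\subset V$ be a block and $f:A\to Y$ a $K$-map whose graph has a Stein neighbourhood in $V\times Y$.  There is a holomorphic $K$-map $\ell$ into $E$, defined on a neighbourhood of $\{(z,f(z),f(z)):z\in A\}$ in $V\times Y\times Y$, such that
\[ \ell(z,y,y')\in E_y, \qquad s(\ell(z,y,y'))=y', \qquad \ell(z,y,y)=0. \]
\end{corollary}

\begin{proof}
Pull $E$ and $s$ back to an invariant Stein neighbourhood of the graph and apply the lemma.
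\end{proof}

\section{Homotopy approximation and gluing}
\label{sec:gluing}

\noindent
The goal of this section is the doubling argument, Proposition \ref{p:doubling}.  We first prove the two results of Gromov on which it rests.

\begin{lemma}   \label{l:runge}
Let $A\subset B$ be blocks and $f_t:A\to Y$ a homotopy in which each map is holomorphic near $A$.  If $f_0$ is $B$-approximable, then so is $f_1$.
\end{lemma}

\begin{proof}
We show that approximability of $f_t$ is locally constant in $t$.  Fix $t$.  By Theorem \ref{t:Siu}, Corollary \ref{c:lifting} applies to $f_t$.  Choose $\delta>0$ such that $\ell(z,y,y')$ is defined when $z\in A$ and $y$, $y'$ are at distance less than $\delta$ from $f_t(z)$.

Suppose that $f_a$ and $f_b$ are at distance less than $\delta$ from $f_t$ on $A$ and that $f_a$ is $B$-approximable.  Then there is a $K$-map $h$, holomorphic on an invariant Stein neighbourhood $\Omega$ of $B$, with $d(h,f_t)<\delta$ on $A$.  The formula $\xi(z)=\ell(z,h(z),f_b(z))$ defines an equivariant holomorphic section of $h^*E$ near $A$, and $s\circ\xi=f_b$.  Approximate $\xi$ on $A$ by equivariant holomorphic sections $\tilde\xi$ over $\Omega$.  The maps $s\circ\tilde\xi$ show that $f_b$ is $B$-approximable.
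\end{proof}

\begin{proposition}   \label{p:gluing}
Let $A$, $B$, and $A\cup B$ be blocks.  Let $f$ and $h$ be $K$-maps to $Y$, holomorphic near $A$ and $B$ respectively, that are homotopic through holomorphic $K$-maps on a neighbourhood $U$ of $A\cap B$.  Then $f\vert_A$ is $(A\cup B)$-approximable.
\end{proposition}

\begin{proof}
Choose blocks $A'$ and $B'$ containing $A$ and $B$ in their interiors, so small that $f$ is holomorphic near $A'$, $h$ is holomorphic near $B'$, and $C=A'\cap B'\subset U$.  Choose an invariant strongly pseudoconvex open set $\Omega$ with smooth boundary such that $A\cup B\subset\Omega\Subset\Int A'\cup\Int B'$.  Put $\Omega_A=\Omega\cap\Int A'$ and $\Omega_B=\Omega\cap\Int B'$.

Apply Lemma \ref{l:basic}(c) to $f^*E$ and compose with $s$.  This gives a module $W$ and a holomorphic $K$-map $F(z,w)$ to $Y$, defined for $z$ near $A'$ and all $w\in W$, such that $F(z,0)=f(z)$ and $\partial_wF$ is surjective on $A'\times D$ for some ball $D=W[2r]$.  Apply Lemma \ref{l:lifting} to $\sigma((z,w),v)=F(z,w+v)$ over a Stein neighbourhood of the block $A'\times D$, obtaining a $W$-valued map $\ell$.

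On $C\times D$, the homotopy $F(z,tw)$ and the given homotopy together join $F$ to $(z,w)\mapsto h(z)$.  By Lemma \ref{l:runge}, we can approximate $F$ on $C\times D$ by a $K$-map $H$ holomorphic near $B'\times D$.  Then $c(z,w)=\ell((z,w),H(z,w))$ is a $K$-map holomorphic near $C\times D$, and
\begin{equation}   \label{e:transition}
H(z,w)=F(z,w+c(z,w)), \qquad |c(z,w)|\leq\eta \qquad\text{on } C\times D,
\end{equation}
where $\eta>0$ can be made as small as we please by the choice of $H$.

Let $\mathcal H$ be the Banach space of bounded holomorphic $K$-maps $\Omega_A\cap\Omega_B\to W$.  Take a smooth function $\chi$ that equals $0$ near $\overline\Omega\setminus\Int B'$ and $1$ near $\overline\Omega\setminus\Int A'$; these compact sets are disjoint.  For $u\in\mathcal H$, extension by zero and Theorem \ref{t:dbar} give holomorphic maps
\[ \chi u-T(u\,\bar\partial\chi) \text{ on }\Omega_A, \qquad (\chi-1)u-T(u\,\bar\partial\chi) \text{ on }\Omega_B. \]
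Call their averages $\calA u$ and $\calB u$.  Then $\calA u-\calB u=u$, and the norms of the linear operators $\calA$ and $\calB$ are bounded by a constant $M$ independent of $H$.

Suppose that $M\eta<r$.  By the Cauchy estimates, $c(z,\cdot)$ is $(\eta/r)$-Lipschitz on $W[r]$, so $u\mapsto c(\cdot,\calB u)$ is a contraction of the ball $\|u\|\leq\eta$ in $\mathcal H$.  Its fixed point satisfies $\calA u=\calB u+c(\cdot,\calB u)$.  By \eqref{e:transition}, the maps $F(\cdot,\calA u)$ on $\Omega_A$ and $H(\cdot,\calB u)$ on $\Omega_B$ agree on the overlap, so they define a holomorphic $K$-map on $\Omega$.  Since $|\calA u|\leq M\eta$, this map tends to $f$ uniformly on $A$ as $\eta\to0$.
\end{proof}

By a \emph{box} in $\R^m$ we mean a product of compact intervals.

\begin{proposition}   \label{p:doubling}
Let $B\subset V$ be a block, $\pi:V\to\R^m$ a map whose components are real parts of invariant polynomials, and $Q$ a box containing $\pi(B)$.  If a $K$-map $F$ to $Y$ is holomorphic near
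\[ \Sigma=\{(\pi(z),z):z\in B\}\subset\C^m\times V, \]
then $F\vert_\Sigma$ is $(Q\times B)$-approximable.
\end{proposition}

\begin{proof}
For every box $S$, the set
\[ \Sigma(S)=\{(q,z)\in\R^m\times B: q-\pi(z)\in S\} \]
is a block.  If $S$ is a small cube centred at $0$, then $F$ is holomorphic near $\Sigma(S)$.

Now let $S$ be any box and $H$ any $K$-map holomorphic near $\Sigma(S)$.  Let $S'=S+v$ be a translate of $S$ that meets $S$ in a common facet, so that $S\cup S'$ is a box.  If $a\in S\cap S'$, then the segment from $a$ to $a-v$ lies in $S$.  Hence
\[ H_t(q,z)=H(q-tv,z), \qquad t\in I, \]
is a homotopy of holomorphic $K$-maps on a neighbourhood of $\Sigma(S)\cap\Sigma(S')$.  It starts at $H$, and $H_1$ is holomorphic near $\Sigma(S')$.  By Proposition \ref{p:gluing}, $H\vert_{\Sigma(S)}$ is $\Sigma(S\cup S')$-approximable.

Finitely many such doublings turn the small cube into a box $S$ containing $Q-\pi(B)$, and then $Q\times B\subset\Sigma(S)$.
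\end{proof}

\section{Approximation with real parameters}
\label{sec:admissible}

\noindent
In this section we find continuous maps that can be approximated by maps holomorphic near their domain.  Ellipticity plays no part here.

\begin{definition}
A $K$-map $f:A\to Y$ on a block $A\subset V$ is \emph{admissible} if it is $A$-approximable and its graph has a Stein neighbourhood in $V\times Y$.
\end{definition}

Clearly, the restriction of an admissible map to a smaller block is admissible.

\begin{lemma}   \label{l:criterion}
Let $f:A\to Y$ be a $K$-map on a block, and $\Omega$ an invariant Stein neighbourhood of its graph.  Then $f$ is admissible if and only if, for every $u\in\O(\Omega)$, the function $u(z,f(z))$ is a uniform limit of polynomials on $A$.
\end{lemma}

\begin{proof}
Necessity follows from the Oka-Weil theorem.  For sufficiency, use Lemma \ref{l:embedding}(b) to find a holomorphic $K$-map $e:\Omega\to W$ that identifies an invariant neighbourhood $\Omega_0$ of the graph with a submanifold of a ball in a module $W$.  Let $\nu$ be an invariant complement to $T\Omega_0$ in $\Omega_0\times W$.  The map $\nu\to W$, $(x,w)\mapsto x+w$, is an open embedding near the zero section, so we obtain a holomorphic $K$-retraction of a neighbourhood of $\Omega_0$ in $W$ onto $\Omega_0$.  Now approximate $e(z,f(z))$ on $A$ by a polynomial map, average it, apply the retraction, and project to $Y$.
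\end{proof}

\begin{lemma}   \label{l:subvariety}
Let $X'\subset X_0$ be invariant subvarieties of a ball $V(c)$, let $0\leq a\leq b<c$, and put $L=X_0\cap V[a]$.  Let $f:X_0\to Y$ be a $K$-map that is holomorphic on $X'$ and on a neighbourhood of $L$ in $X_0$.  Then $A=L\cup(X'\cap V[b])$ is a block and $f\vert_A$ is admissible.
\end{lemma}

\begin{proof}
By Theorem B and Taylor expansion, holomorphic functions on $X_0$ are locally uniform limits of polynomials.  The polynomial hull of $A$ lies in $X_0\cap V[b]$.  A point $z_0$ of this set outside $A$ satisfies $z_0\notin X'$ and $|z_0|>a$.  It is separated from $A$ by $u(z)\langle z,z_0\rangle^j$, where $u\in\O(X_0)$ vanishes on $X'$, $u(z_0)=1$, and $j$ is large.  So $A$ is a block.

Choose $a'\in(a,c)$ such that $f$ is holomorphic on $X_0\cap V(a')$.  By Theorem \ref{t:Siu}, the graph of $f$ over this set has a Stein neighbourhood $\Omega'$ in $V(a')\times Y$.  It is a subvariety of $\Omega'$, so the graph over $L$ is $\O(\Omega')$-convex.  Also, $L\cap X'$ is $\O(X')$-convex.  Applying Theorem \ref{t:Siu} again, now in $V(c)\times Y$, we obtain a Stein neighbourhood $\Omega$ of the graph over $L\cup X'$, which we may take to be invariant.

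For $u\in\O(\Omega)$, the function $u(z,f(z))$ is defined near $L\cup X'$ in $X_0$.  Multiply it by a cut-off function equal to $1$ near $L\cup X'$ and apply Theorem \ref{t:COW} without parameters.  This shows that it is a uniform limit on $A$ of functions in $\O(X_0)$, hence of polynomials.  Lemma \ref{l:criterion} completes the proof.
\end{proof}

For a subset $A$ of a product $\R^m\times M$, write $A_q\subset M$ for its slice over $q\in\R^m$.

\begin{lemma}   \label{l:slices}
Let $A\subset\R^m\times V$ be a compact set all of whose slices are blocks.  Then $A$ is a block in $\C^m\times V$.  A $K$-map $f:A\to Y$ is admissible if it is admissible on every slice.
\end{lemma}

\begin{proof}
The hull of $A$ lies in $\R^m\times V$.  Given a point $(a,z_0)$ of this set outside $A$, take a polynomial $u$ with $u(z_0)=1$ and $|u|<\frac12$ on $A_a$.  For large $j$, the function $u(z)\exp(-j\sum(q_i-a_i)^2)$ separates the point from $A$.  So $A$ is a block.

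A continuous function on $A$ that is a uniform limit of polynomials on each slice is such a limit on $A$.  Indeed, a polynomial that approximates it on one slice does so on nearby slices, and we can combine these polynomials by a partition of unity in $q$ and apply the Weierstrass theorem.  In view of Lemma \ref{l:criterion}, it only remains to find a Stein neighbourhood of the graph $\Gamma\subset\R^m\times M$ of $f$ in $\C^m\times M$, where $M=V\times Y$.

First, $\Gamma_q$ is $\O(\Omega)$-convex in every Stein open set $\Omega\subset M$ that contains it.  For if $(z_0,y_0)$ is in the hull, then $z_0\in A_q$.  Given $u\in\O(\Omega)$ and $\epsilon>0$, admissibility and the Oka-Weil theorem give a polynomial $v$ with $|u(z,y)-v(z)|\leq\epsilon$ on $\Gamma_q$, and therefore at $(z_0,y_0)$.  Thus $u(z_0,y_0)=u(z_0,f(q,z_0))$ for all $u$, so $y_0=f(q,z_0)$.

Cover a neighbourhood of the projection of $\Gamma$ to $\R^m$ by finitely many compact sets $T_i$, for each of which there is a Stein open set $\Omega_i\subset M$ containing $\Gamma_q$ for all $q\in T_i$.  Let $N$ be a compact neighbourhood of $\Gamma$ in $\R^m\times M$ that lies over $\bigcup T_i$ and misses the closed sets $T_i\times(M\setminus\Omega_i)$.  Then every slice $N_q$ lies in a Stein open set.  By the previous paragraph, there is a smooth strictly plurisubharmonic function near $N_q$ that is less than $1$ on $\Gamma_q$ and greater than $1$ on $(\partial N)_q$.  By compactness, the same function serves for nearby $q$.  A smooth partition of unity in $q$ now gives a smooth function $\rho$ near $N$, strictly plurisubharmonic on the slices, with $\rho<1$ on $\Gamma$ and $\rho>1$ on $\partial N$.

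Since $N$ is compact, for large $c$ the function
\[ \tilde\rho(q,x)=\rho(\Re q,x)+c\,|\Im q|^2 \]
is strictly plurisubharmonic wherever $(\Re q,x)\in N$.  The set of such points with $\tilde\rho<1$ is an open neighbourhood of $\Gamma$.  It is Stein because $1/(1-\tilde\rho)$ is a strictly plurisubharmonic exhaustion of it.
\end{proof}

\section{The Oka principle on blocks}
\label{sec:blocks}

\subsection{The gradient flow}
Fix an invariant inner product $(\cdot,\cdot)$ on $i\kk$.  For a module $V$, define $\mu:V\to i\kk$ by $(\mu(z),\xi)=\langle\xi z,z\rangle$, so that $R=\mu^{-1}(0)$.  Let $z_t$ solve $\dot z_t=-\mu(z_t)z_t$ with $z_0=z$.  Since $i\kk$ acts by self-adjoint operators,
\[ \frac d{dt}|z_t|^2=-2|\mu(z_t)|^2, \qquad \frac d{dt}|\mu(z_t)|^2=-4|\mu(z_t)z_t|^2. \]
Hence $z_t$ exists for all $t\geq0$, and
\begin{equation}   \label{e:decay}
|z_t|\leq|z|, \qquad 2t\,|\mu(z_t)|^2\leq|z|^2.
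\end{equation}
We have $z_t=g_t(z)z$, where $g_t(z)\in G$ solves the linear equation $\dot g_t=-\mu(z_t)g_t$ with $g_0=1$.  It is continuous in $(t,z)$, and $g_t(kz)=kg_t(z)k^{-1}$ for $k\in K$.

We say that a set is \emph{preserved by the flow} if with $z$ it contains $z_t$ for all $t\geq0$.  Balls about $0$ are preserved, and so is every invariant subvariety $X_0$ of a ball $V(c)$.  Indeed, if $z\in X_0$ and $u\in\O(V(c))$ vanishes on $X_0$, then $g\mapsto u(gz)$ vanishes on $K$.  It therefore vanishes on the component of $1$ in $\{g\in G:gz\in V(c)\}$, which contains the path $g_t(z)$.  Note also that the flow on $\C^m\times V$ is the flow on $V$ with the first variable held fixed.

\begin{lemma}   \label{l:flow}
Let $\Sigma\subset V$ be a block preserved by the flow, and $U\subset V$ an invariant open set containing $\Sigma\cap R$.  Let $f:\Sigma\to Y$ be a $K$-map that agrees on $\Sigma\cap U$ with a holomorphic $K$-map $F:U\to Y$.  Then $f$ is homotopic to a $K$-map holomorphic near $\Sigma$.  The homotopy is constant on every subset of $\Sigma\cap U$ that is preserved by the flow.
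\end{lemma}

\begin{proof}
By \eqref{e:decay} and compactness, there is $\tau>0$ such that $z_\tau\in U$ for all $z\in\Sigma$.  The homotopy is
\[ f_t(z)=g_t(z)^{-1}f(g_t(z)z), \qquad 0\leq t\leq\tau. \]
It consists of $K$-maps, and by Lemma \ref{l:identity} it is constant at $z$ if $z_t$ stays in $U$.  The formula $g_\tau(z)^{-1}F(g_\tau(z)z)$ extends $f_\tau$ to the invariant open set $\{z\in V:z_\tau\in U\}$.  By Lemma \ref{l:identity} again, near any point $a$ of this set the extension equals $g_\tau(a)^{-1}F(g_\tau(a)z)$, so it is holomorphic.
\end{proof}

\subsection{Deforming a continuous map}
We can now carry out the plan described in the introduction.  One more real variable $\lambda$ takes care of approximation on a smaller block.

\begin{theorem}   \label{t:blocks}
Let $A\subset B$ be blocks in $V$, both preserved by the flow, and let $f:B\to Y$ be a $K$-map that is admissible on $A$.  Then $f$ is homotopic to a $K$-map holomorphic near $B$, through maps that are as close to $f$ as we wish on $A$.
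\end{theorem}

\begin{proof}
Take finitely many $G$-invariant polynomials that separate the $K$-orbits in $R$, and let $\pi:V\to\R^m$ consist of their real and imaginary parts.  By Lemma \ref{l:slices},
\[ \tilde B=(I\times A)\cup(\{1\}\times B) \]
is a block in $\C\times V$.  Hence so is
\[ \Sigma=\{(\lambda\pi(z),\lambda,z):(\lambda,z)\in\tilde B\} \]
in $\C^m\times\C\times V$.  Let $\Sigma_A$ and $\Sigma'$ be the subsets of $\Sigma$ where $z\in A$ and $z\in A\cup R$, respectively.  Since $\pi$ is $G$-invariant, $\Sigma$ and $\Sigma_A$ are preserved by the flow.  Define $\hat f:\Sigma\to Y$ by $\hat f(q,\lambda,z)=f(z)$.

\smallskip\noindent
\emph{Step 1: $\hat f$ is admissible on $\Sigma'$.}  By Lemma \ref{l:slices}, it suffices to consider the slice of $\Sigma'$ over a point $(q,\lambda)\in\R^m\times I$.  If the slice lies in $A$, then it is the block $A\cap\{\lambda\pi=q\}$, on which $f$ is admissible.

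Otherwise $\lambda=1$ and the slice contains a point $z\in R\setminus A$.  Then $R\cap\pi^{-1}(q)=Kz$.  Moreover, $A$ misses $\pi^{-1}(q)$, since by \eqref{e:decay} a trajectory in $A\cap\pi^{-1}(q)$ would have a limit point in $A\cap Kz$.  So the slice is $Kz$.  By Theorem \ref{t:KN}, this is the intersection of the subvariety $Gz$ with a closed ball, and $G_z$ fixes $f(z)$ because $K_z$ does.  Thus $gz\mapsto gf(z)$ is a holomorphic extension of $f\vert_{Kz}$ to $Gz$.  By Lemma \ref{l:subvariety} with $X'=X_0$, the slice is a block and $f$ is admissible on it.

\smallskip\noindent
\emph{Step 2: deforming $\hat f$ on $\Sigma$.}  By Step 1, there is a $K$-map $F$, holomorphic near $\Sigma'$, that is close to $\hat f$ on $\Sigma'$ and hence on a neighbourhood of $\Sigma'$ in $\Sigma$.  Take the geodesic homotopy from $\hat f$ to $F$ there, and multiply its time variable by an invariant cut-off function.  This deforms $\hat f$ slightly on $\Sigma$ to a map that equals $F$ near $\Sigma'$.  Lemma \ref{l:flow} deforms that map, without changing it on $\Sigma_A$, to a $K$-map $F'$ holomorphic near $\Sigma$.

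Let $Q$ be a box containing $0$ and $\pi(B)$.  On $\tilde B$, the components of $\lambda\pi(z)$ are real parts of invariant polynomials in $(\lambda,z)$.  So Proposition \ref{p:doubling} lets us approximate $F'$ on $\Sigma$ by a $K$-map $F''$ holomorphic near $Q\times\tilde B$.  On $Q\times\tilde B$, the homotopy $F''(q,1-t+t\lambda,z)$ joins $F''$ to $F''(q,1,z)$, which is holomorphic near $Q\times I\times B$.  By Lemma \ref{l:runge}, we can approximate $F''$ on $Q\times\tilde B$ by a $K$-map $H$ holomorphic near $Q\times I\times B$.

Appending the geodesic homotopy from $F'$ to $H$, we obtain a homotopy on $\Sigma$ from $\hat f$ to $H$ that stays as close to $\hat f$ as we wish on $\Sigma_A$.

\smallskip\noindent
\emph{Step 3: removing the real variables.}  Restricted to $\lambda=1$, this homotopy joins $f$ to $H(\pi(z),1,z)$ on $B$.  Continue with the maps
\[ z\mapsto H(\lambda\pi(z),\lambda,z), \qquad z\in B, \]
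as $\lambda$ decreases from $1$ to $0$.  If $z\in A$, then the argument of $H$ stays in $\Sigma_A$, so the value stays close to $f(z)$.  The last map, $H(0,0,z)$, is holomorphic near $B$.
\end{proof}

\section{Interpolation and approximation}
\label{sec:interpolation}

\noindent
It remains to pass from blocks to $X$ and to make the homotopy constant on $Z$.

\begin{proposition}   \label{p:step}
In the setting of Theorem \ref{t:parametric}, let $L'\subset X$ be compact and $\epsilon>0$.  There is a homotopy $f_t:P\times X\to Y$ with $f_0=f$, constant on $Z$, such that $d(f_t,f)<\epsilon$ on $P\times L$ and the maps $f_1(p,\cdot)$ are holomorphic on a common neighbourhood of $L'$.
\end{proposition}

\begin{proof}
\emph{Step 1: moving into a module.}  By Lemma \ref{l:embedding}(b), we may identify an invariant neighbourhood $X_0$ of $L'$ with a subvariety of a ball $V(c)$, in such a way that $\tilde L=X_0\cap V[1]$ contains $L$ and lies in the neighbourhood given by (i).  Choose $b\in(1,c)$ such that $X_1=X_0\cap V(b)$ contains $L'$.  In $\C^n\times V$, put
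\[ B=P\times(X_0\cap V[b]), \qquad A=(P\times\tilde L)\cup(Z\cap B). \]
Both sets are preserved by the flow, and $B$ is a block.  Lemma \ref{l:subvariety} applies to the slice of $A$ over each $p\in P$: the smaller subvariety is $X_0$ itself if $p\in P_0$, and $X'\cap X_0$ if not.  By Lemma \ref{l:slices}, $A$ is a block and $f\vert_A$ is admissible.

Fix a map $\ell$ for $f\vert_A$ as in Corollary \ref{c:lifting}.  For small $\delta>0$, Theorem \ref{t:blocks} gives a homotopy on $B$ from $f$ to a $K$-map $F$ holomorphic near $B$, staying within $\delta$ of $f$ on $A$.

\smallskip\noindent
\emph{Step 2: restoring the values on $Z$.}  On a neighbourhood of $A$ in $B$, the formula
\[ \xi(p,x)=\ell\big((p,x),F(p,x),f(p,x)\big) \]
defines a continuous equivariant section of $F^*E$ with $s\circ\xi=f$.  It is holomorphic in $x$ wherever $f$ is.  Since $\ell$ was fixed in advance, $\sup_A|\xi|\to0$ as $\delta\to0$.  After multiplication by a cut-off function equal to $1$ near $A$, the section $\xi$ is defined on $P\times X_1$ and satisfies (i) and (ii) there, with respect to $\tilde L$ and $X'\cap X_1$.

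By Lemma \ref{l:basic}, $F^*E$ is a holomorphic direct summand of a trivial bundle near $B$.  Apply Theorem \ref{t:COW} on the Stein space $X_1$ to the components of $\xi$, project back to $F^*E$, and average.  The result is a continuous equivariant section $\tilde\xi$ over $P\times X_1$, holomorphic in $x$, that equals $\xi$ on $Z_1=Z\cap(P\times X_1)$ and is within $\delta$ of $\xi$ on $P\times\tilde L$.

Follow the homotopy of Step 1 by the homotopy $s(t\tilde\xi)$, $t\in I$.  If $\delta$ is small enough, we obtain a homotopy $h_t$ on $P\times X_1$ such that
\begin{itemize}
\item  $h_0=f$, and $h_1=s\circ\tilde\xi$ is holomorphic in $x$,
\item  $h_1=f$ on $Z_1$,
\item  $d(h_t,f)<\epsilon$ on $Z_1\cup(P\times L)$ for all $t\in I$.
\end{itemize}

\smallskip\noindent
\emph{Step 3: making the homotopy constant on $Z$.}  We may assume that $\epsilon$ is less than the injectivity radius of $Y$ at all points of $f(B)$.  Let $N\subset P\times X_1$ be the invariant open set where $d(h_t,f)<\epsilon$ for all $t$.  On $N$, write $h_t=\exp_fv_t$ with $|v_t|<\epsilon$.  Take an invariant continuous function $\chi:P\times X_1\to I$ with support in $N$ and equal to $1$ on $Z_1$, and replace $v_t$ by
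\[ (1-\chi)v_t+\chi\,tv_1. \]
This changes neither $h_0$ nor $h_1$, and it preserves the estimate.  Since $v_1=0$ on $Z_1$, the homotopy is now constant there.

Finally, take an invariant continuous function $\theta:X_1\to I$ with compact support and equal to $1$ near $L'$.  Put $f_t(p,x)=h_{t\theta(x)}(p,x)$ for $x\in X_1$, and $f_t=f$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:parametric}]
Let $\epsilon>0$.  The hull of an invariant compact set is invariant, so there are invariant $\O(X)$-convex compact sets $L=L_0\subset L_1\subset\cdots$ whose interiors cover $X$.  Apply Proposition \ref{p:step} successively to the pairs $(L_{j-1},L_j)$, $j\geq1$, with $2^{-j}\epsilon$ in place of $\epsilon$.  This is possible because each homotopy is constant on $Z$, so its last map satisfies (i) and (ii) with respect to $L_j$.

Run the $j$-th homotopy over the interval $[1-2^{1-j},1-2^{-j}]$.  As $Y$ is complete, the resulting maps $f_t$ converge as $t\to1$, uniformly on compact sets, to a $K$-map $f_1$.  Each $f_1(p,\cdot)$ is locally a uniform limit of holomorphic maps, so it is holomorphic.  The homotopy $f_t$, $t\in I$, is constant on $Z$ and stays within $\epsilon$ of $f$ on $P\times L$.
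\end{proof}

As explained in the introduction, this proves all four parts of Theorem \ref{t:main}.

\begin{thebibliography}{99}

\bibitem{Cartan1958}
H.~Cartan, \emph{Espaces fibr\'es analytiques}, Symposium internacional de topolog\'ia algebraica, UNAM and UNESCO, Mexico City, 1958, 97--121.

\bibitem{Forstneric2005}
F.~Forstneri\v c, \emph{Extending holomorphic mappings from subvarieties in Stein manifolds}, Ann. Inst. Fourier \textbf{55} (2005), 733--751.

\bibitem{Forstneric2009}
F.~Forstneri\v c, \emph{Oka manifolds}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 1017--1020.

\bibitem{Forstneric2017}
F.~Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, second edition, Springer, 2017.

\bibitem{FP2000}
F.~Forstneri\v c and J.~Prezelj, \emph{Oka's principle for holomorphic fiber bundles with sprays}, Math. Ann. \textbf{317} (2000), 117--154.

\bibitem{FW2010}
F.~Forstneri\v c and E.~F.~Wold, \emph{Fibrations and Stein neighborhoods}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2037--2042.

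\bibitem{Grauert1958}
H.~Grauert, \emph{Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen}, Math. Ann. \textbf{135} (1958), 263--273.

\bibitem{Gromov1986}
M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Gromov1989}
M.~Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem{Heinzner1988}
P.~Heinzner, \emph{Linear \"aquivariante Einbettungen Steinscher R\"aume}, Math. Ann. \textbf{280} (1988), 147--160.

\bibitem{HK1995}
P.~Heinzner and F.~Kutzschebauch, \emph{An equivariant version of Grauert's Oka principle}, Invent. Math. \textbf{119} (1995), 317--346.

\bibitem{KN1979}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Algebraic geometry, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{Kerzman1971}
N.~Kerzman, \emph{H\"older and $L^p$ estimates for solutions of $\bar\partial u=f$ in strongly pseudoconvex domains}, Comm. Pure Appl. Math. \textbf{24} (1971), 301--379.

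\bibitem{Kusakabe2021}
Y.~Kusakabe, \emph{Elliptic characterization and localization of Oka manifolds}, Indiana Univ. Math. J. \textbf{70} (2021), 1039--1054.

\bibitem{KLS2018}
F.~Kutzschebauch, F.~L\'arusson, and G.~W.~Schwarz, \emph{An equivariant parametric Oka principle for bundles of homogeneous spaces}, Math. Ann. \textbf{370} (2018), 819--839.

\bibitem{KLS2021}
F.~Kutzschebauch, F.~L\'arusson, and G.~W.~Schwarz, \emph{Gromov's Oka principle for equivariant maps}, J. Geom. Anal. \textbf{31} (2021), 6102--6127.

\bibitem{KLS2025}
F.~Kutzschebauch, F.~L\'arusson, and G.~W.~Schwarz, \emph{Parametric equivariant Oka principle}, arXiv:2511.01189, version of 1 September 2026.

\bibitem{Neeman1985}
A.~Neeman, \emph{The topology of quotient varieties}, Ann. of Math. (2) \textbf{122} (1985), 419--459.

\bibitem{Poletsky2013}
E.~A.~Poletsky, \emph{Stein neighborhoods of graphs of holomorphic mappings}, J. Reine Angew. Math. \textbf{684} (2013), 187--198.

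\bibitem{Schwarz1989}
G.~W.~Schwarz, \emph{The topology of algebraic quotients}, Topological methods in algebraic transformation groups, Progr. Math. 80, Birkh\"auser, 1989, 135--151.

\bibitem{Siu1976}
Y.-T.~Siu, \emph{Every Stein subvariety admits a Stein neighborhood}, Invent. Math. \textbf{38} (1976), 89--100.

\bibitem{Studer2020}
L.~Studer, \emph{A homotopy theorem for Oka theory}, Math. Ann. \textbf{378} (2020), 1533--1553.

\end{thebibliography}

\end{document}
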